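\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Counter-examples to the hypersection problem]
{Counter-examples to the hypersection problem in every dimension, locally Stein from dimension four on}
\author{Claude}
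\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct a normal affine variety $W$ of dimension $n$ and a hypersurface $H$ such that $W-H$ is not Stein, although it meets every proper analytic subset of $W$ in a Stein space. The variety may be chosen with a single singular point. For $n \geq 4$ it may instead be chosen so that $W-H$ is locally Stein, and this bound on $n$ is sharp. This answers two questions of Col\c{t}oiu. In dimension four an example is given by one forcing equation over the Hesse pencil of cubics.
\end{abstract}

\maketitle

%===========================================================

\noindent
{\bf 0. Introduction.}
Consider a Stein space $W$ of dimension $n\geq 3$ and an open subset $U$ which meets each analytic hypersurface of $W$ in a Stein space. The hypersection problem asks whether $U$ has to be Stein. Col\c{t}oiu and Diederich \cite{CD97} showed that this fails for a hypersurface complement $U=W-H$, and Brenner \cite{Bre} obtained a whole class of such complements from forcing equations $f_1t_1+f_2t_2+f_0=0$ over two-dimensional cones. All these examples have dimension three. Their sections are handled by Simha's theorem \cite{Sim} on complements of curves in normal Stein surfaces, which has no analogue in higher dimension.

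In his survey Col\c{t}oiu asks for counter-examples of dimension $\geq 4$, see \cite[\S 5]{Col}. He also asks whether a locally Stein hypersurface complement in a Stein space of dimension $\geq 4$ is Stein, see \cite[\S 4]{Col}. In dimension three it is, by \cite{CD00}. Recently Kusakabe and Ohsawa \cite{KO}, building on work of Preda \cite{Pre}, found a relatively compact open subset of a normal Stein fourfold which is locally Stein but not Stein. They note that it would be a counter-example to the hypersection problem if the Levi problem had a positive answer in dimension three, which is not known.

We answer both questions, in all dimensions and without any hypothesis. Theorem \ref{main} gives for each $n\geq 3$ a normal affine variety $W$ of dimension $n$ and a hypersurface $H$ such that $W-H$ is not Stein, while $S-S\cap H$ is Stein for every closed analytic subset $S\neq W$. For $n\geq 4$ the complement $W-H$ can at the same time be locally Stein. The simplest case is
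$$x^3+y^3+z^3=3\lambda xyz,\qquad xt_1+yt_2+z^2=0,\qquad \lambda^3\neq 1,$$
with $H=V(x,y)$, see Example \ref{hesse}. For fixed $\lambda$ this is the borderline case of \cite{Bre}, where the complement is Stein. The Stein property is destroyed by the monodromy of the family. These examples contradict the assertion of \cite{Zha} that a locally Stein open subset of a Stein space with analytic complement is always Stein.

In place of Simha's theorem we use a divisibility property of the algebraic cohomology module $H^1(U,\O)$, see Sections 1 and 2. Section 3 treats the monodromy. Several of the underlying ideas are older. Non-torsion line bundles of degree zero were used by Grauert \cite{Gra} and in \cite{CD97}. Col\c{t}oiu \cite[\S\S 5, 6]{Col} proposed to take cones over projective varieties containing a non-Stein open set with Stein sections, and to attack the Levi problem by compactifying a counter-example to Serre's problem on fibre bundles. The fibres of our four-dimensional example are Stein quasi-affine varieties of the kind studied by Neeman \cite{Nee}.

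%===========================================================

\bigskip\noindent
{\bf 1. Hypersurface sections of cones.}
Throughout, $B$ is either a point or a smooth connected affine curve over $\CC$. We write $\CC[B]$ for its coordinate ring, $\Lambda=\O(B)$ for its ring of holomorphic functions, and $K$ for the quotient field of $\Lambda$. A \emph{cone over} $B$ is an integral closed subscheme $W\subseteq B\times\CC^\ell$ which dominates $B$ and whose ideal is homogeneous in the coordinates $w_1,\ldots,w_\ell$ of $\CC^\ell$. Let $p:W\ra B$ be the projection and $R=\bigoplus_{j\geq 0}R_j$ the coordinate ring. We fix nonzero $g_1,g_2\in R_1$ and put
$$H=V(g_1,g_2),\qquad U_i=\{g_i\neq 0\},\qquad U=W-H=U_1\cup U_2 .$$
Consider the following condition, which is empty if $B$ is a point.

\smallskip
\begin{itemize}
\item[(A)] If $B$ is a curve, each of its points has an open neighborhood $\Delta$ such that $U\cap p^{-1}(\Delta)$ is Stein.
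\end{itemize}
\smallskip

It is classical that a relation $g_1q_1+g_2q_2=1$ with holomorphic $q_i$ makes $U$ Stein. Under (A) the right-hand side may have zeros.

\begin{lemma}\label{patch}
Assume {\rm (A)}, and let $S\subseteq W$ be a closed analytic subset. Suppose that there are holomorphic functions $q_1,q_2$ on $S\cap U$ and $0\neq h\in\Lambda$ with $g_1q_1+g_2q_2=h\circ p$. Then $S\cap U$ is Stein.
\end{lemma}

\begin{proof}
Let $\Sigma\subset B$ be the discrete zero set of $h$. For $C\subseteq B$ write $V_C=S\cap U\cap p^{-1}(C)$. Choose a smooth strictly plurisubharmonic exhaustion function $\rho\geq 0$ on $B\times\CC^\ell$, and put $\psi=\rho+|q_1|^2+|q_2|^2$ on $S\cap U$.

If $C$ is closed in $B$ and disjoint from $\Sigma$, then $\psi$ is proper on $V_C$. Indeed, a sequence in $V_C$ on which $\psi$ is bounded has a subsequence converging to a point of $S$ over $C$. There $h\neq 0$, and the $q_i$ are bounded on the sequence, so the limit does not lie in $H$.

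Choose open discs $\Delta_b$ around the points $b\in\Sigma$ whose closures are compact, pairwise disjoint and form a locally finite family. By (A) we may assume that $\overline{\Delta}_b$ has a neighborhood $\Delta'_b$ such that $V_{\Delta'_b}$ is Stein. Let $\psi_b$ be a continuous plurisubharmonic exhaustion function of $V_{\Delta_b'}$. As $\psi$ is proper over $\bigcup_b\partial\Delta_b$, there is a convex increasing function $\chi$ with $\chi(t)\geq t$ such that $\chi\circ\psi>\psi_b$ on $V_{\partial\Delta_b}$ for all $b$. Put
$$\Psi=\max(\chi\circ\psi,\psi_b)\ \text{ on } V_{\overline\Delta_b},\qquad \Psi=\chi\circ\psi\ \text{ elsewhere.}$$
This function is continuous and plurisubharmonic on $S\cap U$.

Since $\Psi\geq\rho$, a set $\{\Psi\leq c\}$ lies over a compact part of $B$, which meets only finitely many discs. The piece of this set over $\overline\Delta_b$ is compact because $\Psi\geq\psi_b$ there. The piece over $B-\bigcup_b\Delta_b$ is compact because $\Psi\geq\psi$. Hence $\Psi+\rho$ is a continuous strictly plurisubharmonic exhaustion function, and $S\cap U$ is Stein by \cite{Nar}.
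\end{proof}

Let $R_K=R\otimes_{\CC[B]}K$, and let $U_K\subset\Spec R_K$ be the base change of $U$. Its algebraic cohomology
$$N=H^1(U_K,\O)=(R_K)_{g_1g_2}\big/\big((R_K)_{g_1}+(R_K)_{g_2}\big)$$
is a graded $R_K$-module. It controls all analytic sections of $U$, including those which are neither algebraic nor homogeneous.

\begin{proposition}\label{sections}
Assume {\rm (A)} and the following two conditions.
\begin{itemize}
\item[(B)] $N_j=0$ for $j>0$.
\item[(C)] $fN=N$ for every nonzero homogeneous $f\in R_K$.
\end{itemize}
Then $S\cap U$ is Stein for every closed analytic subset $S\subsetneq W$.
\end{proposition}

\begin{proof}
Choose a holomorphic function $f\neq 0$ on $W$ which vanishes on $S$, and extend it to a holomorphic function $F$ on $B\times\CC^\ell$. Expand $F=\sum_jF_j$, where $F_j\in\Lambda[w]$ is homogeneous of degree $j$. Let $f_j$ be the class of $F_j$ in $R_\Lambda=R\otimes_{\CC[B]}\Lambda$, and let $d$ be minimal with $f_d\neq 0$. The $\CC[B]$-module $R$ is torsion-free, hence flat, so $f_d\neq 0$ in $R_K$ as well. With $f'=f_d+f_{d+1}+f_{d+2}$ we have
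\begin{equation}\label{taylor}
f=f'+\sum_{|\alpha|=d+3}u_\alpha w^\alpha
\end{equation}
for certain holomorphic functions $u_\alpha$ on $W$.

Let $\eta\in N_{-2}$ be the class of $1/(g_1g_2)$. By (C) we can successively find $\theta_i\in N_{i-d-2}$ for $i=0,1,2$ such that
$$f_d\theta_0=\eta,\qquad f_d\theta_1=-f_{d+1}\theta_0,\qquad f_d\theta_2=-f_{d+1}\theta_1-f_{d+2}\theta_0 .$$
By (B), the sum $\theta=\theta_0+\theta_1+\theta_2$ satisfies $f'\theta=\eta$, and $w^\alpha\theta=0$ for $|\alpha|=d+3$.

Define $N_\Lambda$ by the same formula as $N$, with $R_\Lambda$ in place of $R_K$. Then $N$ is the localization of $N_\Lambda$ at $\Lambda-\{0\}$. Clearing denominators in these finitely many relations gives $\theta'\in N_\Lambda$ and $0\neq h\in\Lambda$ with
$$f'\theta'=h\eta,\qquad w^\alpha\theta'=0\quad(|\alpha|=d+3).$$
There is a natural $R_\Lambda$-linear map from $N_\Lambda$ to the $\O(W)$-module
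$$\O(U_1\cap U_2)/(\O(U_1)+\O(U_2))$$
formed with holomorphic functions. In this module (\ref{taylor}) yields $f\theta'=h\eta$. Since $f$ vanishes on $S$, there are holomorphic functions $a_i$ on $U_i$ with
$$\frac{h}{g_1g_2}=a_1-a_2\quad\text{on } S\cap U_1\cap U_2 .$$
Therefore the pairs
$$\Big(\frac h{g_1}-g_2a_1,\ g_1a_1\Big)\ \text{ on } S\cap U_1,\qquad \Big(-g_2a_2,\ \frac h{g_2}+g_1a_2\Big)\ \text{ on } S\cap U_2$$
glue to a pair $(q_1,q_2)$ with $g_1q_1+g_2q_2=h$. Now apply Lemma \ref{patch}.
\end{proof}

%===========================================================

\bigskip\noindent
{\bf 2. Torsors over an elliptic curve.}
This section is algebraic. Let $Y$ be a smooth projective curve of genus one over an algebraically closed field of characteristic zero. Let $M_1,\ldots,M_k$, $k\geq 0$, be line bundles of degree zero which are \emph{independent}: the bundle $M^m=\bigotimes_i M_i^{m_i}$ is nontrivial for all $0\neq m\in\ZZ^k$. Let $T\ra Y$ be either the identity or a $\GG_a$-torsor with nonzero class $c\in H^1(Y,\O_Y)$. Writing $M_i^\times$ for the complement of the zero section, we put
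\begin{equation}\label{defG}
G=T\times_YM_1^\times\times_Y\cdots\times_YM_k^\times\stackrel{\pi}{\longrightarrow}Y .
\end{equation}
The morphism $\pi$ is affine, and
$$\cA=\pi_*\O_G=\bigoplus_{m\in\ZZ^k}M^m\otimes\cT ,$$
where $\cT$ is the direct image of $\O_T$. Let $\cT_l\subseteq\cT$ consist of the functions of degree $\leq l$ on the fibres, so $\cT_{-1}=0$ and $\cT_0=\O_Y$. If $T=Y$, then $\cT=\cT_0$. Otherwise $\cT_l/\cT_{l-1}\cong\O_Y$ for $l\geq 0$, and by the binomial formula $\cT_l/\cT_{l-2}$ is for $l\geq 1$ an extension of $\O_Y$ by $\O_Y$ with class $\pm lc\neq 0$. In both cases $\cA$ is the increasing union of the vector bundles
$$\cV_l=\bigoplus_{|m|\leq l}M^m\otimes\cT_l ,$$
each of which is an iterated extension of line bundles of degree zero.

\begin{lemma}\label{degree}
{\rm (i)} If $L$ is a line bundle of positive degree on $Y$, then $H^1(G,\pi^*L)=0$.

{\rm (ii)} If $\cI\subset\cA$ is a quasi-coherent ideal with $0\neq\cI\neq\cA$, then $\cA/\cI$ contains a coherent $\O_Y$-submodule of positive degree.
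\end{lemma}

\begin{proof}
(i). As $Y$ has genus one, $H^1(Y,L\otimes\cV_l)=0$ for all $l$. Pass to the limit.

(ii). Let $P$ be a line bundle of degree zero, and consider first a nonzero map $P\ra\cT$. Let $l$ be minimal such that the image lies in $\cT_l$. Then $P\ra\cT_l/\cT_{l-1}$ is an isomorphism. For $l\geq 1$ this would split $\cT_l/\cT_{l-2}$. So $P$ is trivial and its image is $\cT_0$. By independence it follows that any nonzero map $P\ra\cA$ has image $M^m\otimes\cT_0$ for a single $m$. This subsheaf is locally generated by a unit of $\cA$. Hence $\cI$ contains no line bundle of degree zero.

Choose $l$ with $I=\cI\cap\cV_l\neq 0$, and intersect $I$ with a filtration of $\cV_l$ whose quotients are line bundles of degree zero. The nonzero quotients of the induced filtration are line bundles of degree $\leq 0$. The first of them is contained in $\cI$ and so has negative degree. Thus $\deg I<0$, and $\cV_l/I\subseteq\cA/\cI$ has positive degree.
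\end{proof}

\begin{proposition}\label{affine}
Every closed subscheme $S\subsetneq G$ is affine.
\end{proposition}

\begin{proof}
We use induction on $\dim S$. A noetherian scheme is affine if its reduced irreducible components are, so let $S$ be integral. The fibres of $\pi$ are affine, so we may assume that $S$ dominates $Y$. Then $\pi_*\O_S=\cA/\cI$ is torsion-free over $\O_Y$, and its generic stalk is a domain.

We claim that $H^0(S,\pi^*E)\neq 0$ for every line bundle $E$ on $Y$. By Lemma \ref{degree}(ii) there is a coherent subsheaf $\cP\subseteq\pi_*\O_S$ of positive degree. We take one of minimal rank. It is a vector bundle, and its subsheaves of smaller rank have degree $\leq 0$. So all its nonzero quotient bundles have positive degree, and by Hartshorne's criterion \cite{Har71} this means that $\cP$ is ample. Hence $\Sym^r\cP\otimes E$ is globally generated for large $r$. The multiplication map $\Sym^r\cP\otimes E\ra\pi_*\O_S\otimes E$ is not zero, and the claim follows.

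Fix a line bundle $L$ of positive degree on $Y$. Quasi-coherent sheaves on $G$ have no $H^2$, since $G$ is affine over a curve. Thus $H^1(S,\pi^*L)$ is a quotient of $H^1(G,\pi^*L)=0$. For an arbitrary line bundle $E$ on $Y$, take a nonzero section of $\pi^*(E\otimes L^{-1})$ on $S$, with zero scheme $S'$. By induction $S'$ is affine, and the sequence
$$0\longrightarrow\pi^*L|_S\longrightarrow\pi^*E|_S\longrightarrow\pi^*E|_{S'}\longrightarrow 0$$
gives $H^1(S,\pi^*E)=0$. As $S\ra Y$ is affine, every coherent sheaf on $S$ is a quotient of a finite sum of sheaves $\pi^*E|_S$. Its first cohomology therefore vanishes, and $S$ is affine by Serre's criterion.
\end{proof}

%===========================================================

\bigskip\noindent
{\bf 3. Families of Serre surfaces.}
A nontrivial $\GG_a$-torsor over a complex elliptic curve is biholomorphic to $(\CC^*)^2$. This is Serre's example, see \cite[VI.3.2]{Har70}. We now let the elliptic curve vary.

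Let $B$ be a smooth connected affine curve, $\tilde B$ its universal covering (the plane or the disc), and $\Gamma$ the group of deck transformations. A homomorphism $\mu:\Gamma\ra SL_2(\ZZ)$ defines the flat bundle
$$\Omega_\mu=(\tilde B\times\CC^2/\ZZ^2)/\Gamma\longrightarrow B$$
with fibre $(\CC^*)^2$. We call $\mu$ \emph{hyperbolic} if $|\tr\mu(\gamma)|>2$ for some $\gamma\in\Gamma$. Non-Stein bundles with such monodromy over $\CC^*$ and over wide annuli go back to C\oe ur\'e and Loeb \cite{CL} and to Zaffran \cite{Zaf}. Like Zaffran we expand functions along the fibres, but we need an argument which works over every affine curve.

\begin{proposition}\label{flat}
If $\mu$ is hyperbolic, then every holomorphic function on $\Omega_\mu$ is constant on the fibres over $B$.
\end{proposition}

\begin{proof}
Write the lift of such a function as
$$F(\tau,z)=\sum_{\xi\in\ZZ^2}f_\xi(\tau)e^{2\pi i\langle\xi,z\rangle},\qquad f_\xi\in\O(\tilde B).$$
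Let $\gamma\in\Gamma$ act on the indices $\xi$ by the inverse transpose of $\mu(\gamma)$. The invariance of $F$ says that $f_{\gamma\xi}(\gamma\tau)=f_\xi(\tau)$. Suppose that the $\Gamma$-invariant set $\Xi=\{\xi\neq 0: f_\xi\not\equiv 0\}$ is not empty. An integral matrix of determinant one and trace of absolute value $>2$ has no rational eigenvector. So $\Xi$ contains two linearly independent vectors.

\smallskip
\emph{Step 1: an invariant superharmonic function.}
Exhaust $B$ by an increasing sequence of relatively compact domains, and let $\tilde B_\nu\subset\tilde B$ be their preimages. All $|f_\xi(\tau)|$ are bounded by the continuous $\Gamma$-invariant function $\max_{z\in\RR^2}|F(\tau,z)|$. Hence there are constants $c_\nu$ such that
$$v_{\nu,\xi}=c_\nu-\log|f_\xi|\geq 1\quad\text{on }\tilde B_\nu\quad\text{for all }\xi\in\Xi .$$
These functions are superharmonic. On $\tilde B_\nu$ put
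$$s_\nu=\inf\Big\{\Big(\frac{v_{\nu,\xi}\,v_{\nu,\xi'}}{|\det(\xi,\xi')|}\Big)^{1/2}:\ \xi,\xi'\in\Xi,\ \det(\xi,\xi')\neq 0\Big\}.$$
Each term is superharmonic, because the geometric mean is concave and increasing.

By Cauchy's estimates, $|f_\xi|=O(e^{-r|\xi|})$ locally uniformly for every $r$. So $v_{\nu,\xi}/|\xi|\ra\infty$ locally uniformly as $|\xi|\ra\infty$. Since $|\det(\xi,\xi')|\leq|\xi||\xi'|$, only finitely many terms drop below a given bound on a given compact set. Consequently $s_\nu$ is positive and superharmonic, and the infimum is attained wherever it is finite. Moreover $s_\nu$ is $\Gamma$-invariant.

\smallskip
\emph{Step 2: passage to the limit.}
Fix a closed disc $C\subset\tilde B$. For large $\nu$ let $\tau_\nu$ be a point where $s_\nu|_C$ is minimal, and let $(\xi_\nu,\xi'_\nu)$ be a pair attaining the infimum at $\tau_\nu$. The positive superharmonic functions
$$\sigma_\nu=\frac{s_\nu}{s_\nu(\tau_\nu)},\qquad u_\nu=\frac{v_{\nu,\xi_\nu}}{v_{\nu,\xi_\nu}(\tau_\nu)},\qquad u'_\nu=\frac{v_{\nu,\xi'_\nu}}{v_{\nu,\xi'_\nu}(\tau_\nu)}$$
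take the value $1$ at $\tau_\nu$. They satisfy $\sigma_\nu^2\leq u_\nu u'_\nu$, and $\sigma_\nu\geq 1$ on $C$.

On a domain, a sequence of positive superharmonic functions which does not tend to $+\infty$ locally uniformly has a subsequence converging in $L^1_{\rm loc}$ to a superharmonic function, see \cite[Theorem 4.1.9]{Hor}. By a diagonal argument we may therefore assume that $\tau_\nu\ra\tau_0$, and that $\sigma_\nu,u_\nu,u'_\nu$ converge in $L^1_{\rm loc}$ and almost everywhere to nonnegative superharmonic functions $\sigma,u,u'$ on $\tilde B$. The mean value inequalities at $\tau_\nu$ pass to the limit. They show that each of $\sigma,u,u'$ is $\leq 1$ at $\tau_0$.

The function $\sigma$ is $\Gamma$-invariant and descends to $B$. Being bounded below, it extends superharmonically to the smooth compactification of $B$, so it is constant. As $\sigma\geq 1$ almost everywhere on $C$, we get $\sigma=1$. Thus
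$$\tfrac12(u+u')\geq\sqrt{uu'}\geq 1$$
almost everywhere. The superharmonic function $\frac12(u+u')$ is then $\geq 1$ everywhere and $\leq 1$ at $\tau_0$. By the minimum principle it equals $1$. Hence $u=u'=1$ almost everywhere.

\smallskip
\emph{Step 3: the trace.}
Let $\gamma\in\Gamma$. Choose a point $\tau$ such that $\sigma_\nu,u_\nu,u'_\nu$ tend to $1$ both at $\tau$ and at $\gamma^{-1}\tau$. By the definition of $s_\nu$,
$$s_\nu(\tau)^2\,|\det(\gamma\xi_\nu,\xi'_\nu)|\leq v_{\nu,\gamma\xi_\nu}(\tau)\,v_{\nu,\xi'_\nu}(\tau)=v_{\nu,\xi_\nu}(\gamma^{-1}\tau)\,v_{\nu,\xi'_\nu}(\tau).$$
Dividing by $s_\nu(\tau_\nu)^2|\det(\xi_\nu,\xi'_\nu)|=v_{\nu,\xi_\nu}(\tau_\nu)v_{\nu,\xi'_\nu}(\tau_\nu)$ gives
$$\frac{|\det(\gamma\xi_\nu,\xi'_\nu)|}{|\det(\xi_\nu,\xi'_\nu)|}\leq\frac{u_\nu(\gamma^{-1}\tau)\,u'_\nu(\tau)}{\sigma_\nu(\tau)^2}\longrightarrow 1 .$$
The symmetric estimate holds for $\det(\xi_\nu,\gamma\xi'_\nu)$. Since
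$$\tr\mu(\gamma)\cdot\det(\xi,\xi')=\det(\gamma\xi,\xi')+\det(\xi,\gamma\xi'),$$
we obtain $|\tr\mu(\gamma)|\leq 2$ for every $\gamma$, a contradiction.
\end{proof}

The next statement is the familiar description of the universal vector extension of a family of elliptic curves.

\begin{proposition}\label{serre}
Let $\epsilon:Y\ra B$ be a smooth projective family of curves of genus one with a section, and let $\mu$ be the monodromy of $H_1(Y_b,\ZZ)$. Let $T\ra Y$ be a $\GG_a$-torsor which is nontrivial on every fibre $Y_b$. Then $T$ is biholomorphic to $\Omega_\mu$ over $B$.
\end{proposition}

\begin{proof}
The period map embeds $H_1(Y_b,\ZZ)$ in the Lie algebra of $Y_b$, with quotient $Y_b$. Its $\CC$-linear extension is a holomorphic surjection from the flat vector bundle with fibres $H_1(Y_b,\CC)$ onto the line bundle of Lie algebras. The kernel is a holomorphic line bundle on the open Riemann surface $B$, hence trivial. Dividing by $H_1(Y_b,\ZZ)$ we obtain a holomorphic principal $\CC$-bundle $\Omega_\mu\ra Y$. It is nontrivial on each $Y_b$, because $(\CC^*)^2$ contains no compact curve.

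Since $B$ is Stein, we have $H^1(Y,\O_Y)=H^0(B,R^1\epsilon_*\O_Y)$ for the analytic sheaves. Here $R^1\epsilon_*\O_Y$ is a line bundle with fibres $H^1(Y_b,\O_{Y_b})$. The classes of $T$ and of $\Omega_\mu$ are sections without zeros, so they differ by a unit of $\O(B)$. After rescaling one of the two actions of $\CC$ by this unit, the principal bundles are isomorphic.
\end{proof}

%===========================================================

\bigskip\noindent
{\bf 4. Examples in every dimension.}
Let $Y\subset B\times\PP^2$ be a family of smooth plane cubics over $B$ with a section, and let $L=\O_Y(1)$. Let $M_1,\ldots,M_k$ be algebraic line bundles on $Y$ which have degree zero on the fibres and are independent on at least one fibre. We consider two cases.

\smallskip
\begin{itemize}
\item[(I)] $B$ is a point and $T=Y$.
\item[(II)] $B$ is a curve, the monodromy of $Y\ra B$ is hyperbolic, and $T\ra Y$ is an algebraic $\GG_a$-torsor which is nontrivial on every fibre.
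\end{itemize}
\smallskip

\noindent
In both cases define $\pi:G\ra Y$ by formula (\ref{defG}).

\begin{theorem}\label{general}
Let $W$ be a cone over $B$, and let $U=W-V(g_1,g_2)$ as in Section {\rm 1}. Suppose that, for some $a\geq 1$, $U$ is isomorphic to the $\CC^*$-bundle $\Spec_G\bigoplus_{j\in\ZZ}\pi^*L^{aj}$, compatibly with the gradings and the projections to $B$. Then $U$ is not Stein, and $S\cap U$ is Stein for every closed analytic subset $S\subsetneq W$. In case {\rm (II)}, $U$ is moreover locally Stein in $W$.
\end{theorem}

\begin{proof}
The map $U\ra T$ is a principal bundle under $(\CC^*)^{k+1}$. Suppose that $U$ is Stein. For two distinct points of $T$ there is then a holomorphic function on $U$ which is $0$ over the first point and $1$ over the second. Its average over the compact torus descends to $T$ and separates the two points (compare \cite{MM}). This is impossible in case (I), where $T$ is a compact curve. In case (II) it is impossible by Propositions \ref{flat} and \ref{serre}.

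In case (II) the part of $T$ over a disc $\Delta\subset B$ is $\Delta\times(\CC^*)^2$, by Proposition \ref{serre}. A principal $(\CC^*)^{k+1}$-bundle over a Stein manifold is closed in a vector bundle, and hence Stein. So condition (A) holds, and in particular $U$ is locally Stein.

It remains to check conditions (B) and (C) of Proposition \ref{sections}. We have
$$N_j=H^1(G_K,\pi^*L^{aj}),$$
and both conditions may be checked after extending $K$ to an algebraic closure $\overline K$. The $M_i$ are independent on $Y_{\overline K}$: if $M^m$ were trivial there, then by semicontinuity it would have a nonzero section on every fibre $Y_b$, and would be trivial on every fibre. In case (II) the class of $T$ is a nonzero section of the line bundle $R^1\epsilon_*\O_Y$, so $T$ remains nontrivial over $\overline K$. Thus Section 2 applies to $G_{\overline K}$, and Lemma \ref{degree}(i) gives (B).

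Since $R\subseteq\Gamma(U,\O_U)$ and $K$ is flat over $\CC[B]$, a nonzero $f\in R_K$ of degree $d$ defines a nonzero section of $\pi^*L^{ad}$ on the integral scheme $G_{\overline K}$. Its zero scheme $S_f$ is affine by Proposition \ref{affine}. The exact sequences
$$H^1(G_{\overline K},\pi^*L^{a(j-d)})\stackrel{f}{\longrightarrow}H^1(G_{\overline K},\pi^*L^{aj})\longrightarrow H^1(S_f,\pi^*L^{aj})=0$$
now give (C).
\end{proof}

\begin{theorem}\label{main}
For every $n\geq 3$ there are a normal affine variety $W$ of dimension $n$ and an algebraic hypersurface $H\subset W$ such that $W-H$ is not Stein, while $S-S\cap H$ is Stein for every closed analytic subset $S\subsetneq W$. In addition one can arrange either of the following.
\begin{enumerate}
\item[(i)] For any $n\geq 3$: $W$ has exactly one singular point.
\item[(ii)] For any $n\geq 4$: $W-H$ is locally Stein in $W$, and the singular locus of $W$ is a smooth curve.
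\end{enumerate}
\end{theorem}

\begin{proof}
We start from the Hesse pencil
$$Y_0=\{x^3+y^3+z^3=3\lambda xyz\}\subset B_0\times\PP^2,\qquad B_0=\{\lambda\in\CC:\lambda^3\neq 1\},$$
with the section $P_0=(1:-1:0)$. This is the universal elliptic curve of level three, see \cite{AD}. Its monodromy group is the principal congruence subgroup $\Gamma(3)$, which contains the matrix $\left(\begin{smallmatrix}10&3\\3&1\end{smallmatrix}\right)$ of trace $11$.

The sections $x,y$ of $L$ have no common zero on $Y_0$. So the \v{C}ech cocycle $z^2/(xy)$ defines a $\GG_a$-torsor $T_0\ra Y_0$. It is nontrivial on each fibre, because in the homogeneous coordinate ring of the fibre $x,y$ is a regular sequence and $z^2\notin(x,y)$.

The group of points of a complex elliptic curve has infinite rank. For any $k$ we may therefore choose $\ZZ$-linearly independent points $Q_1,\ldots,Q_k$ on one fixed fibre of $Y_0$, with origin $P_0$.

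\smallskip
\emph{The data for} (i). Let $k=n-2$, let $Y$ be the fixed fibre, and let $M_i=\O_Y(Q_i-P_0)$. We are in case (I).

\smallskip
\emph{The data for} (ii). Let $k=n-4$. In the $k$-fold fibre product of $Y_0$ over $B_0$ choose a closed irreducible curve through $(Q_1,\ldots,Q_k)$ which does not lie in a fibre. Let $B$ be its normalization; for $k=0$ let $B=B_0$. Then $B\ra B_0$ is finite, and we let $Y$ and $T$ be the pull-backs of $Y_0$ and $T_0$. The family $Y$ has sections $P_1,\ldots,P_k$ which on one fibre pass through $Q_1,\ldots,Q_k$. Put $M_i=\O_Y(P_i-P_0)$. The image of $\pi_1(B)$ in $\pi_1(B_0)$ has finite index, so the monodromy is still hyperbolic. We are in case (II).

\smallskip
\emph{The cone.} In both cases $\dim G=n-1$. Complete each $M_i^\times$, and in case (II) also $T$, to a $\PP^1$-bundle over $Y$. Let $Z$ be the fibre product of these bundles. It is smooth and projective over $B$. The boundary $D=Z-G$ is a nonzero reduced divisor which is ample relative to $Y$. Let $s_D$ be the canonical section of $\O_Z(D)$.

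For suitable $a,e\geq 1$ the line bundle $A=L^a\otimes\O_Z(eD)$ is very ample relative to $B$, and the ring $R=\bigoplus_{j\geq 0}H^0(Z,A^j)$ is generated by $R_1$ over $\CC[B]$. Then $W=\Spec R$ is a normal cone over $B$ of dimension $n$. Outside the vertex section $B\times\{0\}$ it is a $\CC^*$-bundle over $Z$, and hence smooth. Put
$$g_1=x^as_D^e,\qquad g_2=y^as_D^e .$$
Their common zero set in $Z$ is $D$. So $H=V(g_1,g_2)$ is the cone over $D$, a hypersurface in $W$. As $A|_G\cong\pi^*L^a$, Theorem \ref{general} applies to $U=W-H$.

Finally we determine the singular locus. In case (I) the vertex is singular, for otherwise $H$ would be a Cartier divisor and $U$ would be affine. In case (II) the singular locus is a Zariski closed subset of $B\times\{0\}$. It cannot be finite, because a locally Stein open subset of a Stein space with isolated singularities is Stein by \cite{AN}. So it equals $B\times\{0\}$.
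\end{proof}

\begin{example}\label{hesse}
If normality is not required, one forcing equation suffices in dimension four. Let
$$W=V(x^3+y^3+z^3-3\lambda xyz,\ xt_1+yt_2+z^2)\subset B_0\times\CC^5 ,$$
with its reduced structure and with $x,y,z,t_1,t_2$ of degree one. Let $H=V(x,y)\cong B_0\times\CC^2$. The open set $U=W-H$ is smooth and connected of dimension four, and every component of $W$ has dimension $\geq 4$. So $W$ is irreducible and $H$ is an irreducible hypersurface.

The functions $-t_2/x$ and $t_1/y$ have degree zero, and
$$\frac{-t_2}{x}-\frac{t_1}{y}=\frac{z^2}{xy}.$$
They are thus the fibre coordinates of $T_0$ over $\{x\neq 0\}$ and $\{y\neq 0\}$. Hence $U$ is the fibre product over $Y_0$ of $T_0$ with the family of punctured cubic cones. Theorem \ref{general} applies with $k=0$ and $a=1$. The complement $W-H$ is locally Stein, its intersection with every proper analytic subset of $W$ is Stein, and it is not Stein.
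\end{example}

\begin{remarks}
Part (ii) of Theorem \ref{main} is sharp in two respects. The bound $n\geq 4$ cannot be lowered, since a locally Stein complement of a hypersurface in a three-dimensional Stein space is Stein by \cite{CD00}. The singular locus cannot have smaller dimension, by \cite{AN}. For $n=3$, part (i) is essentially the example of \cite{CD97}. As in that example, the hypersurface $H$ constructed in the proof is reducible when $k\geq 1$.

The threefold $T_0$ is a quasi-projective counter-example to Serre's problem: the algebraic morphism $T_0\ra B_0$ is a holomorphic fibre bundle with fibre $(\CC^*)^2$ over an affine curve, and $T_0$ is not Stein. Since $T_0$ is open in a variety which is projective over $B_0$, it also gives a negative answer to Question A of \cite[\S 6]{Col}.

We do not decide whether a locally Stein counter-example exists in dimension three when $U$ may be an arbitrary open subset. Locally Stein open subsets of Stein surfaces are Stein by \cite{AN}. So this question is equivalent to the three-dimensional Levi problem, for which Col\c{t}oiu conjectures a positive answer \cite[Conjecture 1]{Col}.
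\end{remarks}

%===========================================================

\end{document}
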